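# A short proof of the Gunesch–Kunde theorem on weak mixing and invariant measurable metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gunesch and Kunde proved that weakly mixing diffeomorphisms preserving a measurable Riemannian metric are dense in the closure of the conjugates of any Liouville element of a circle action. We give a short, self-contained proof. It uses one permutation of boxes, one derivative estimate, and Baire's theorem in a space of pairs (diffeomorphism, invariant frame field).

## 1. Introduction

Let $M$ be a smooth compact connected manifold of dimension $m\ge2$, possibly with boundary. Let $(S_t)_{t\in\mathbb T}$, $\mathbb T=\mathbb R/\mathbb Z$, be a non-trivial smooth circle action preserving a smooth volume $\nu$, normalized so that $\nu(M)=1$. With the $C^\infty$ topology, $\mathcal D=\mathrm{Diff}^\infty(M,\nu)$ is a completely metrizable topological group. Put
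$$\mathcal A_\alpha=\overline{\{hS_\alpha h^{-1}:h\in\mathcal D\}}.$$
Write $|t|_{\mathbb T}$ for the distance from $t$ to $\mathbb Z$. An irrational $\alpha$ is *Liouville* if for every $j\ge 1$ there is an integer $q_j\ge2$ with $|q_j\alpha|_{\mathbb T}<q_j^{-j}$.

A *frame field* $e$ is a measurable choice of a basis $e(x)$ of $T_xM$, defined up to null sets. Diffeomorphisms act on frame fields by $(f_*e)(fx)=Df(x)\,e(x)$. If $f_*e=e$, then $f$ preserves the measurable Riemannian metric in which $e$ is orthonormal.

**Theorem.** *If $\alpha$ is Liouville, then the weakly mixing diffeomorphisms that preserve a frame field, and hence a measurable Riemannian metric, are dense in $\mathcal A_\alpha$.*

### Previous results

Anosov and Katok [AK] introduced approximation by conjugation and constructed weakly mixing diffeomorphisms on every such $M$. Gunesch and Katok [GKa] obtained an invariant measurable metric as well, using conjugacies that are almost isometric on large sets. Fayad and Saprykina [FS] proved that weak mixing is generic in $\mathcal A_\alpha$ for every Liouville $\alpha$, with the construction written out for $m=2$.

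The Theorem is due to Gunesch and Kunde [GKu], who also note that the derivative cocycle of their examples is cohomologous to the identity. Theirs is the only proof of the full statement that I know. The later analytic version on tori [Ku] and the variant for the projectivized derivative on surfaces [BKK] also rely on explicit partitions and a quantitative induction.

### What is new

The contribution is the proof. It differs from [GKu] in three ways.

1. **One test function is treated at a time.** Its correlation vanishes by an exact cancellation, in all dimensions at once. This replaces the two sequences of multiscale partitions, the $(\gamma,\delta,\epsilon)$-distribution estimates, and the weak mixing criterion built on them.
2. **All smoothing is done before the denominator $q$ is chosen.** The dependence on $q$ is a linear change of variable. The identity (4) below then replaces all norm estimates for the conjugacies.
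3. **Baire's theorem is applied to pairs $(f,e)$.** This replaces the inductive choice of parameters, the convergence proof, and the separate construction of the metric.

Several ingredients are borrowed. Composing a twist with a $1/q$-periodic map whose derivatives grow polynomially in $q$ is the scheme of [FS]. Step-function twists appear in [Ku, BKK]. The category approach to weak mixing goes back to Halmos [Ha]. Lemmas 1 and 2 are versions of known facts: see [FK, Proposition 5.2] for the first, and [AK, FW] and the double rotations of [GKu] for the second. We prove both, without Moser's theorem, so that only textbook results are assumed.

## 2. Two elementary lemmas

The kernel of the action is $\frac1l\mathbb Z/\mathbb Z$ for some $l\ge1$. Replacing $S_t$ by $S_{t/l}$ and $\alpha$ by the Liouville number $l\alpha$, we may assume that the action is effective. Put $d=m-1$.

**Lemma 1 (coordinates).** *Some open subset of full measure in the interior of $M$ is diffeomorphic to $\mathbb T\times\Omega$, with $\Omega\subset\mathbb R^d$ open and star-shaped, in such a way that $S_t(\theta,r)=(\theta+t,r)$ and $\nu=d\theta\,dr$.*

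*Proof.* The circle is abelian and acts effectively. So, by the principal orbit theorem [Br, IV.3.1], the interior points with trivial stabilizer form an open set, which is a principal circle bundle over a connected $d$-manifold $B$. The other interior points lie in the fixed sets of the maps $S_{1/j}$, $j\geq 2$. These are submanifolds of positive codimension, hence null.

Give $B$ a complete Riemannian metric. The cut locus of a point is closed and null, and the exponential map identifies its complement with a star-shaped open set $V\subset\mathbb R^d$ [Le, Theorem 10.34]. The bundle is trivial over $V$. This gives coordinates on $\mathbb T\times V$ in which $S_t$ is the translation of $\theta$ and, by invariance, $\nu=\rho(y)\,d\theta\,dy$ with $\rho$ smooth and positive.

Now set $r=\lambda(y)y$, where $\lambda>0$ and $\lambda(y)^d=d\int_0^1\rho(ty)t^{d-1}dt$. This smooth map has Jacobian
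$$\lambda^{d-1}(\lambda+y\cdot\nabla\lambda)=\int_0^1\partial_t\big(t^d\rho(ty)\big)\,dt=\rho(y).$$
In particular $\lambda+y\cdot\nabla\lambda>0$, so the map is strictly increasing along each ray from $0$. It is therefore a diffeomorphism onto a star-shaped open set $\Omega$, and $dr=\rho\,dy$. ∎

Call a finite family of closed boxes of a rectangular grid *connected* if any two are joined by a chain in the family in which consecutive boxes share a face of codimension one.

**Lemma 2 (smoothing a permutation).** *Let $U\subset\mathbb R^m$, $m\ge2$, be the union of a connected family of congruent grid boxes. Let $\Phi$ permute their interiors by translations and be the identity outside $U$. For every $\varepsilon>0$ there is a volume-preserving diffeomorphism $\varphi$, compactly supported in the interior of $U$, such that $\varphi=\Phi$ and $D\varphi=I$ outside a set of measure less than $\varepsilon$.*

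*Proof.* Call a map *smoothable* if, for every $\varepsilon$, it agrees outside a closed set of measure less than $\varepsilon$ with a volume-preserving diffeomorphism compactly supported in the interior of $U$. It suffices to show that $\Phi$ is smoothable. The grid hyperplanes can be added to the exceptional set, and then $D\varphi=D\Phi=I$ on its open complement.

Compositions of smoothable maps are smoothable. Indeed, if $\varphi_i=\Phi_i$ outside $C_i$, then $\varphi_2\varphi_1=\Phi_2\Phi_1$ outside $C_1\cup\varphi_1^{-1}C_2$.

Rescale a box contained in $U$ to $[-1,1]^2\times[-1,1]^{m-2}$. Its *half-turn* is the map $(x,y,\xi)\mapsto(-x,-y,\xi)$ on the box and the identity elsewhere. We claim that it is smoothable. For an even integer $p$, put $R=(x^p+y^p)^{1/p}$. Let $\vartheta\in\mathbb T$ be the fraction of the area of $\{R\le1\}$ swept out from the positive $x$-axis to the ray through $(x,y)$. Then $(R,\vartheta)$ are smooth coordinates on $\mathbb R^2\setminus\{0\}$. In them, area is a constant multiple of $R\,dR\,d\vartheta$, and the half-turn adds $\frac12$ to $\vartheta$. For $\chi\in C_c^\infty\big((0,1)\times(-1,1)^{m-2}\big)$, the map
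$$(R,\vartheta,\xi)\mapsto\big(R,\ \vartheta+\tfrac12\chi(R,\xi),\ \xi\big)$$
is a volume-preserving diffeomorphism supported inside the box. It equals the half-turn wherever $\chi=1$. Since $\{R<1\}$ exhausts the open square as $p\to\infty$, the claim follows by taking $p$ large and $\chi=1$ on a large open set.

Given two boxes with a common face, take the $x$-axis perpendicular to that face. Apply the half-turn of their union, and then the half-turn of each box in the same coordinate plane. The result exchanges the two boxes by translations. By connectedness, these transpositions generate all permutations of the family. ∎

## 3. The perturbation

We work in the coordinates of Lemma 1. Let $e_0$ be the coordinate frame field; it is preserved by every $S_t$. Let $\Sigma$ be the set of complex functions $u\in L^2(\nu)$ with $\int u\,d\nu=0$ and $\|u\|=1$. For $u\in\Sigma$ put
$$W(u)=\big\{f\in\mathcal D:\ |\langle u\circ f^n,u\rangle|<\tfrac12\ \text{ for some }n\ge1\big\}.$$
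For $u,v\in\Sigma$ and any measure-preserving $T$, the Cauchy–Schwarz inequality gives
$$|\langle u\circ T,u\rangle-\langle v\circ T,v\rangle|\le2\|u-v\|.\tag{1}$$

**Proposition 3.** *Let $u\in\Sigma$, let $\varepsilon>0$, and let $\mathcal U$ be a neighbourhood of $S_\alpha$ in $\mathcal D$. There is $h\in\mathcal D$ with*
$$hS_\alpha h^{-1}\in\mathcal U\cap W(u)\qquad\text{and}\qquad\nu\{h_*e_0\ne e_0\}<2\varepsilon.$$

*Proof.* In Steps 1–3 we ignore the boundaries of boxes, which are null.

**Step 1: a step function.** Approximate $u$ by a function $u'\in C_c(\mathbb T\times\Omega)$ of mean zero. It is supported in $\mathbb T\times C$ for some compact connected $C\subset\Omega$. For large $N$, the closed grid cubes of side $1/N$ that meet $C$ lie in $\Omega$. They form a connected family, because $C$ is connected and the cubes containing any one point form a connected family. Let $K$ be their union.

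Call the sets $[\frac iN,\frac{i+1}N)\times Q$, with $Q$ one of these cubes, *cells*. Average $u'$ over each cell and normalize. For $u'$ close to $u$ and $N$ large, this gives $v\in\Sigma$ that is constant on cells, vanishes outside $\mathbb T\times K$, and satisfies
$$\|u-v\|<\tfrac18.$$
Decreasing $\varepsilon$, we may assume that $2\|v\|_\infty\sqrt{2\varepsilon}<\frac18$.

**Step 2: a twist.** Cut each cube $Q$ into $N$ equal slabs perpendicular to the first axis, numbered $0,\dots,N-1$. Let $a(r)=c/N$ on slab number $c$ of each cube, and let $a=0$ outside $K$. Put
$$G(\theta,r)=(\theta+a(r),r),\qquad w=v\circ G.$$
Each function $w(\cdot,r)$ is constant on the arcs $[\frac iN,\frac{i+1}N)$.

Let $P$ be the total number of slabs. Let $\sigma$ permute them by translations in a single cycle, and be the identity outside $K$. For $r\in K$, the points $G(\theta,\sigma^ir)$, $0\le i<P$, visit every cell exactly once. Since $v$ has mean zero,
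$$\sum_{i=0}^{P-1}w(\theta,\sigma^ir)=0.\tag{2}$$
This also holds for $r\notin K$, where every term vanishes.

**Step 3: exact cancellation.** Define $\Phi$ on $\mathbb R\times\Omega$ by
$$\Phi(\theta,r)=\begin{cases}(\theta,\sigma^ir)&\text{if }\theta\in[\frac i{2P},\frac{i+1}{2P})+\mathbb Z,\quad0\le i<P,\\[2pt](\theta,r)&\text{if }\theta\in[\frac12,1)+\mathbb Z.\end{cases}$$
Let $q$ be any positive multiple of $N$, and put $L(\theta,r)=(q\theta,r)$. The map $\Phi_q=L^{-1}\Phi L$ descends to a measure-preserving map of $\mathbb T\times\Omega$. We claim that $z=w\circ\Phi_q\in\Sigma$ satisfies
$$\langle z\circ S_{1/(2q)},z\rangle=0.\tag{3}$$

Fix $r$. Since $N$ divides $q$, all the functions $w(\cdot,\sigma^ir)$ are constant on each arc $[\frac jq,\frac{j+1}q)$. Thus $z(\cdot,r)$ has mean zero on the first half of each such arc, by (2), and is constant on the second half. The shift by $1/(2q)$ sends first halves to second halves and second halves to first halves. So on every half-arc, the integrand in (3) is a constant times a function of mean zero. This proves (3).

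**Step 4: smoothing.** On $[0,1]\times K$, the map $\Phi$ permutes the connected family of boxes $[\frac i{2P},\frac{i+1}{2P}]\times(\text{slab})$, $0\le i<2P$, by translations. Take $\varphi$ from Lemma 2, and extend it from $[0,1]\times\Omega$ to $\mathbb R\times\Omega$ so that it commutes with $\theta\mapsto\theta+1$. Choose $b\in C_c^\infty(\Omega)$ with $b=a$ and $Db=0$ outside a set of measure less than $\varepsilon$. Neither $\varphi$ nor $b$ depends on $q$. Put
$$g(\theta,r)=(\theta+b(r),r),\qquad\varphi_q=L^{-1}\varphi L,\qquad h_q=g\varphi_q.$$
These are compactly supported volume-preserving diffeomorphisms of $\mathbb T\times\Omega$. Extended by the identity, they belong to $\mathcal D$.

Conjugating by $L$ replaces the exceptional set of $\varphi$ by $q$ copies, each with $1/q$ of its measure. Outside these copies, $\varphi_q=\Phi_q$ and $D\varphi_q=L^{-1}IL=I$. Hence
$$h_q=G\Phi_q\quad\text{and}\quad Dh_q=I\qquad\text{outside a set of measure less than }2\varepsilon.$$
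It follows that $\nu\{(h_q)_*e_0\ne e_0\}<2\varepsilon$ and that
$$\|u\circ h_q-z\|\le\|u-v\|+2\|v\|_\infty\sqrt{2\varepsilon}<\tfrac14.$$

By (1) and (3), the continuous function $\gamma(t)=\langle u\circ h_q\circ S_t,\,u\circ h_q\rangle$ satisfies $|\gamma(1/(2q))|<\frac12$. Since $\alpha$ is irrational, $|\gamma(n\alpha)|<\frac12$ for some $n\ge1$. But $\gamma(n\alpha)=\langle u\circ(h_qS_\alpha h_q^{-1})^n,u\rangle$. So $h_qS_\alpha h_q^{-1}\in W(u)$ for *every* positive multiple $q$ of $N$.

**Step 5: choice of $q$.** On $\mathbb R\times\Omega$, write $S_t$ for the translation of $\theta$ by $t$, and consider the $\mathbb R^m$-valued function
$$E_t=\varphi S_t\varphi^{-1}-S_t.$$
It is smooth in $(t,\theta,r)$ and $1$-periodic in both $t$ and $\theta$. It vanishes when $r\notin K$ and when $t=0$. By the mean value theorem, $\|E_t\|_{C^k}\le C_k|t|_{\mathbb T}$, where $C_k$ depends only on $\varphi$ and $k$. Since $L$ is linear and $LS_\alpha L^{-1}=S_{q\alpha}$,
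$$\varphi_qS_\alpha\varphi_q^{-1}-S_\alpha=L^{-1}\circ E_{q\alpha}\circ L.\tag{4}$$
The $C^k$ norm of the right side is at most $C_k\,q^k|q\alpha|_{\mathbb T}$.

Take $q=Nq_j$, with $q_j$ as in the definition of a Liouville number. The bound is then at most $C_kN^{k+1}q_j^{k-j}$, which tends to $0$ as $j\to\infty$, for every $k$. Outside the fixed compact set $\mathbb T\times K$, the maps $\varphi_qS_\alpha\varphi_q^{-1}$ equal $S_\alpha$. So they converge to $S_\alpha$ in $\mathcal D$. As $g$ is fixed and commutes with $S_\alpha$,
$$h_qS_\alpha h_q^{-1}\longrightarrow gS_\alpha g^{-1}=S_\alpha.$$
Thus $h=h_{Nq_j}$ has all the required properties for large $j$. ∎

## 4. Proof of the Theorem

We use a standard continuity fact.

> (∗) If $f_j\to f$ in $\mathcal D$ and $\psi$ is a measurable map from $M$ to a Euclidean space, then $\psi\circ f_j\to\psi\circ f$ in measure. If $\psi\in L^2$, the convergence holds in $L^2$.

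This is clear for continuous $\psi$. The general case follows by approximating $\psi$ in measure or in $L^2$, because all the maps preserve $\nu$. In particular, each set $W(u)$ is open.

Let $\mathcal F$ be the space of frame fields with the metric $\delta(e,e')=\nu\{e\ne e'\}$. It is complete: if $\sum_j\delta(e_j,e_{j+1})<\infty$, then by the Borel–Cantelli lemma $e_j(x)$ is eventually constant for almost every $x$. The group $\mathcal D$ acts on $\mathcal F$ by isometries, and so it acts on $\mathcal D\times\mathcal F$ by the homeomorphisms
$$H\cdot(f,e)=(HfH^{-1},H_*e).$$
Let $Z$ be the closure of the orbit of $(S_\alpha,e_0)$. It is invariant and completely metrizable. The projection $(f,e)\mapsto f$ maps $Z$ continuously onto a dense subset of $\mathcal A_\alpha$.

**Every $(f,e)\in Z$ satisfies $f_*e=e$.** This holds on the orbit, because $S_\alpha$ preserves $e_0$. Let points $(f_j,e_j)$ of the orbit converge to $(f,e)$. Then
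$$Df_j(x)\,e(x)=e(f_jx)$$
outside a set of measure at most $2\delta(e_j,e)$, which tends to $0$. Embed $TM$ in a Euclidean space. The left side converges pointwise to $Df(x)\,e(x)$. By (∗), the right side converges in measure to $e(fx)$. Hence $f_*e=e$.

**For each $u\in\Sigma$, the open set $Z(u)=\{(f,e)\in Z:f\in W(u)\}$ is dense in $Z$.** Let $H\in\mathcal D$. By Proposition 3, the point $(S_\alpha,e_0)$ lies in the closure of $Z(u\circ H)$. A change of variables shows that $H\cdot Z(u\circ H)=Z(u)$. So the closure of $Z(u)$ contains $H\cdot(S_\alpha,e_0)$ for every $H$, and is therefore all of $Z$.

**Conclusion.** Let $(u_i)$ be a dense sequence in $\Sigma$. By Baire's theorem, $\bigcap_iZ(u_i)$ is dense in $Z$, so its projection is dense in $\mathcal A_\alpha$. Every $f$ in this projection preserves a frame field and lies in $\bigcap_iW(u_i)$.

Suppose that some $f\in\bigcap_iW(u_i)$ were not weakly mixing. It would have an eigenfunction $u\in\Sigma$, so that $|\langle u\circ f^n,u\rangle|=1$ for all $n$. Choose $i$ with $\|u-u_i\|<\frac14$. By (1), $|\langle u_i\circ f^n,u_i\rangle|>\frac12$ for all $n$, contradicting $f\in W(u_i)$. This proves the Theorem. ∎

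## 5. Two by-products

**Genericity.** For a weakly mixing $f$ and $u\in\Sigma$, the Cesàro averages of $|\langle u\circ f^n,u\rangle|$ tend to $0$. Hence the weakly mixing elements of $\mathcal A_\alpha$ are exactly $\mathcal A_\alpha\cap\bigcap_iW(u_i)$, which is a dense $G_\delta$ set. This recovers the genericity statements of [FS] and [GKu].

**Finite smoothness.** Let $1\le k<\infty$, and let $\alpha$ be irrational with $\liminf_{q\to\infty}q^k|q\alpha|_{\mathbb T}=0$. Then the Theorem holds for the closure of $\{hS_\alpha h^{-1}:h\in\mathcal D\}$ in $\mathrm{Diff}^k(M,\nu)$. Indeed, the hypothesis passes from $\alpha$ to $l\alpha$, and the Liouville condition was used only in Step 5. There (4) gives convergence in $C^k$, because $(Nq)^k|Nq\alpha|_{\mathbb T}\le N^{k+1}q^k|q\alpha|_{\mathbb T}$. Section 4 applies unchanged in $\mathrm{Diff}^k(M,\nu)\times\mathcal F$. For $k=1$ this covers every irrational with unbounded partial quotients, and hence almost every $\alpha$.
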